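\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\A}[1]{(\mathrm{A}_{#1})}
\newcommand{\norm}[1]{\lVert#1\rVert}
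\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Optimal ABP estimates]{Optimal Aleksandrov-Bakelman-Pucci estimates for non-local Schr\"odinger operators with arbitrary L\'evy kinetic terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an Aleksandrov-Bakelman-Pucci estimate with a source term in $L^p$ holds for a non-local Schr\"odinger operator whose kinetic term comes from an arbitrary L\'evy process. For every $1\le p<\infty$ the answer is an integral test on the symbol, and no symmetry, scaling or boundary regularity is needed. For non-negative potentials we find the best constant up to a factor $72p$, uniformly in the dimension, the operator, the domain and the potential, and we show that a factor of order $p$ is unavoidable. We also obtain necessary and sufficient conditions for the parabolic estimate, for the Lorentz endpoint, and for the refined estimate with a sign-changing potential. For Bernstein functions of the Laplacian, these results replace the weak scaling hypothesis of Biswas and L\H{o}rinczi by the exact condition and give the optimal dependence on the volume of the domain.
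\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The Aleksandrov-Bakelman-Pucci (ABP) estimate is the quantitative form of the maximum principle. If $L=\sum a_{ij}(x)\partial_{x_i}\partial_{x_j}$ is uniformly elliptic in a bounded domain $\cD\subset\Rd$ and $-L\varphi\le f$, it reads
$$
\sup_\cD\varphi\le\sup_{\partial\cD}\varphi^++C\norm{f}_{L^d(\cD)}.
$$
In probabilistic terms it is Krylov's bound on the occupation measure of a diffusion \cite{Kr}. Berestycki, Nirenberg and Varadhan \cite{BNV} extended it to operators with a zeroth order term and a positive principal eigenvalue. They, and then Cabr\'e \cite{C95}, also replaced the diameter in the constant by finer measures of the size of $\cD$.

For non-local operators with measurable coefficients, estimates of this type were proved by Caffarelli and Silvestre \cite{CS} and, for special classes of kernels, by Guillen and Schwab \cite{GS} and Kitano \cite{Ki1,Ki2}. Recent counterexamples show that there is no general $L^p$ estimate once the kernel depends on the position. Jiang and Xu \cite{JX} constructed a kernel comparable to that of the fractional Laplacian for which the estimate fails for all finite $p$, and Foondun \cite{F} disproved uniform estimates for operators of variable order.

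In the translation invariant case, Biswas and L\H{o}rinczi \cite{BL} studied $\Psi(-\Delta)+V$, where $\Psi$ is a Bernstein function with the weak lower scaling property
\begin{equation}\label{WLSC}
\Psi(\gamma u)\ge\underline c\,\gamma^{\underline\mu}\,\Psi(u),\qquad u>\underline\theta,\ \gamma\ge1,
\end{equation}
for some $\underline\mu,\underline c>0$ and $\underline\theta\ge0$. For $V\ge0$, a bounded domain with regular boundary, and $p>d/(2\underline\mu)$, they proved in \cite[Th.~3.1]{BL} that sub-solutions with source term $f$ satisfy
\begin{equation}\label{ABP}
\sup_\cD\varphi^+\le\sup_{\cD^c}\varphi^++K\norm{f}_{p,\cD},
\end{equation}
with $K$ depending on $p,d,\Psi$ and $\diam\cD$. They also obtained a parabolic estimate for $p>1+d/(2\underline\mu)$, and an estimate for sign-changing $V$ at the price of a larger exponent \cite[Ths.~3.2, 4.7]{BL}. Viscosity sub-solutions were treated in \cite{BL2}, again under \eqref{WLSC}. Symmetrization methods \cite{BM,FPV} compare such problems with radial ones, which gives information in one direction only.

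In this paper we characterize \eqref{ABP} for all operators $H=H_0+V$ such that $-H_0$ generates a L\'evy process. The process may be non-symmetric or degenerate, its jump measure may be singular, and it need not have transition densities. Let $\psi$ be the symbol of $H_0$ and $N(\lambda)=(2\pi)^{-d}|\{|\psi|\le\lambda\}|$. Let $V\ge0$, and let $\Theta$ be the supremum of the solution of $Hw=1$ in $\cD$, $w=0$ in $\cD^c$. Our main result, Theorem~\ref{Tell}, applies to every open set with $\Theta<\infty$. It states that \eqref{ABP} holds \emph{if and only if}
\begin{equation}\label{Ap}
\int_1^\infty\Big(\frac{N(\lambda)}{\lambda^p}\Big)^{\frac1{p-1}}\frac{\D\lambda}{\lambda}<\infty\quad(1<p<\infty),
\qquad
\int_\Rd\re\frac1{1+\psi(\xi)}\,\D\xi<\infty\quad(p=1).
\end{equation}
Furthermore, with $q$ the conjugate exponent of $p$ and $\mu=1/\Theta$, the best constant $K_p$ satisfies
$$
\frac1{18p}\norm{\gamma_\mu}_{L^q(0,\infty)}\le K_p\le4\norm{\gamma_\mu}_{L^q(0,\infty)},
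\qquad
\gamma_\mu(v)=\sup_{|S|\le(2\pi)^d/v}\int_S\re\frac1{\mu+\psi(\xi)}\,\frac{\D\xi}{(2\pi)^d}.
$$
For symmetric operators one may also take for $\mu$ the principal eigenvalue. The numbers $18$ and $4$ are not optimized, but Proposition~\ref{Psharp} shows that a gap of order $p$ is necessary. Corollary~\ref{Clor} characterizes the Lorentz endpoint, and Theorem~\ref{Tpar} the parabolic estimate. Theorem~\ref{Tdom} replaces $\Theta$ by geometric quantities. In Theorem~\ref{Tref} we allow $V$ to change sign, with no loss in the exponent. Finally, Theorem~\ref{Tbern} makes the results explicit for all Bernstein functions.

The proofs rest on a comparison, in Theorem~\ref{Tres}, of $\gamma_\mu$ with the decreasing rearrangement of the resolvent density. It implies that this density is in $L^q$ exactly when \eqref{Ap} holds. For $p=1$ this equivalence belongs to the classical theory of Kesten and Bretagnolle \cite{Ke,Br}, see \cite[\S43]{Sa}, and for $p=2$ it is Plancherel's theorem. For each other $p$, the Hausdorff-Young-Paley inequality gives only one of the two implications. Several ideas that we use have earlier sources. Level sets of Green functions were controlled through capacity in \cite{LSW}, and inequalities between capacity and energy for non-symmetric processes are found in \cite{Ha,FS}. Rearranging a bounded density in Fourier space is the device of Li and Yau \cite{LY}, and sublevel sets of $\re\psi$ were used for transition densities in \cite{KS}.

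\section{\textbf{Non-local Schr\"odinger operators of L\'evy type}}

Let $(X_t)_{t\ge0}$ be a L\'evy process in $\Rd$, with law $\Prob^x$ when started at $x$, and $\ex^0[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$. Its semigroup $P_tf(x)=\ex^x[f(X_t)]$ has generator $-H_0$, where
$$
-H_0\varphi(x)=b\cdot\nabla\varphi(x)+\Tr(A\nabla^2\varphi(x))+\int_\Rd\big(\varphi(x+y)-\varphi(x)-y\cdot\nabla\varphi(x)\Ind_{\{|y|\le1\}}\big)\nu(\D y).
$$
Here $b\in\Rd$, the matrix $A\ge0$ and the L\'evy measure $\nu$ are arbitrary. The symbol $\psi$ is continuous, $\re\psi\ge0$, $\psi(-\xi)=\overline{\psi(\xi)}$, and $|\psi|^{1/2}$ is subadditive; see \cite{BF,Sa}. On the Fourier side we use the measure $\fm(\D\xi)=(2\pi)^{-d}\D\xi$, so that $N(\lambda)=\fm(|\psi|\le\lambda)\in[0,\infty]$. Throughout, $1\le p<\infty$ and $\frac1p+\frac1q=1$.

\begin{definition}
The symbol $\psi$ satisfies \emph{condition $\A p$} if \eqref{Ap} holds.
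\end{definition}

\begin{example}
If $N(\lambda)\asymp\lambda^\delta$ for large $\lambda$ and $p>1$, then $\A p$ means $p>\delta$. In particular:
\begin{itemize}
\item[(i)] for $H_0=(-\Delta)^{\alpha/2}$ we have $\delta=d/\alpha$;
\item[(ii)] for $H_0=\sum_j(-\partial_{x_j}^2)^{\alpha_j/2}$ we have $\delta=\sum_j1/\alpha_j$;
\item[(iii)] for $H_0=(-\Delta)^{\alpha/2}-b\cdot\nabla$ with $\alpha<1$ and $b\ne0$ we have $\delta=1+(d-1)/\alpha$. Thus a drift lowers the threshold in (i).
\end{itemize}
\end{example}

\begin{assumption}
In the whole paper $\cD\subset\Rd$ is a non-empty open set, and $V:\Rd\to\RR$ is a locally bounded Borel function with $V\ge-\kappa$ for some $\kappa\ge0$. We take $\kappa=0$ when $V\ge0$.
\end{assumption}

Functions on $\cD$ are extended by zero. Put $H=H_0+V$, $\tau_\cD=\inf\{t\ge0:X_t\notin\cD\}$, and
$$
T_tf(x)=\ex^x\Big[e^{-\int_0^tV(X_s)\D s}f(X_t)\Ind_{\{t<\tau_\cD\}}\Big],\qquad
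G_\beta=\int_0^\infty e^{-\beta t}T_t\,\D t,\qquad G=G_0 .
$$
We set $\Theta=\sup_\cD G1\in(0,\infty]$. By Tonelli's theorem, on non-negative functions and for $\beta>0$,
\begin{equation}\label{resid}
G=G_\beta+\beta GG_\beta=G_\beta+\beta G_\beta G=\sum_{n\ge0}\beta^nG_\beta^{n+1}.
\end{equation}
In particular,
\begin{equation}\label{geom}
\sup_\cD\beta G_\beta1\le\vartheta<1\quad\Longrightarrow\quad\beta\Theta\le\frac{\vartheta}{1-\vartheta}.
\end{equation}
If $\psi$ is real, then $(T_t)$ is a strongly continuous self-adjoint semigroup on $L^2(\cD)$ \cite{FOT}. We then write $\lambda^*$ for the bottom of the spectrum of its negative generator. If also $\Theta<\infty$, Schur's test gives $\norm{G}_{L^2\to L^2}\le\Theta$, and so
\begin{equation}\label{schur}
\lambda^*\ge1/\Theta.
\end{equation}

For $\mu>0$ let $U_\mu(\D y)=\int_0^\infty e^{-\mu t}\Prob^0(X_t\in\D y)\D t$ and $U_\mu f(x)=\int f(x+y)U_\mu(\D y)$. All these measures have the same null sets. We write $u_\mu$ for the density of $U_\mu$, and put $\norm{u_\mu}_q=\infty$ if there is none. With the convention $\widehat h(\xi)=\int e^{i\xi\cdot y}h(y)\D y$ we have $\widehat U_\mu=(\mu+\psi)^{-1}$. Let
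$$
r_\mu=\re\frac1{\mu+\psi},\qquad g_\mu=\frac1{|\mu+\psi|},\qquad\text{so that}\quad 0<r_\mu\le g_\mu\le\frac1\mu .
$$
For real $h\in L^1\cap L^2$, Plancherel's theorem gives
\begin{equation}\label{energy}
\langle U_\mu h,h\rangle=\int r_\mu|\widehat h|^2\,\D\fm .
\end{equation}

For $h\ge0$ let $h^*(v)=\inf\{t\ge0:|\{h>t\}|\le v\}$ and $h^{**}(v)=\frac1v\int_0^vh^*$. Functions of $\xi$ are rearranged with respect to $\fm$. We use the Hardy-Littlewood inequality and Hardy's inequalities \cite{BS},
\begin{equation}\label{hardy}
\int h_1h_2\le\int_0^\infty h_1^*h_2^*,\qquad\norm{h^{**}}_q\le p\norm h_q,\qquad
\Big\|\int_\cdot^\infty k(s)\frac{\D s}s\Big\|_q\le q\norm k_q ,
\end{equation}
the last one for $q<\infty$. Define
$$
\gamma_\mu(v)=\sup_{\fm(S)\le1/v}\int_Sr_\mu\,\D\fm=\int_0^{1/v}r_\mu^*(s)\,\D s,\qquad k_\mu(v)=\frac{g^*_\mu(1/v)}{v},\qquad v>0 .
$$
Since $r_\mu\le g_\mu$,
\begin{equation}\label{gk}
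\gamma_\mu(v)\le\int_0^{1/v}g_\mu^*(s)\,\D s=\int_v^\infty k_\mu(s)\frac{\D s}s .
\end{equation}
If $0<|B|<\infty$, the function $|B|^{-2}|\widehat{\Ind_B}|^2$ is at most $1$ and has $\fm$-integral $1/|B|$. Hence \eqref{energy} and the bathtub principle yield
\begin{equation}\label{bath}
\langle U_\mu\Ind_B,\Ind_B\rangle\le|B|^2\gamma_\mu(|B|).
\end{equation}
The next lemma turns such an averaged bound into a bound for each starting point.

\begin{lemma}\label{Llevel}
Let $V\ge0$, and suppose that $\langle G\Ind_B,\Ind_B\rangle\le|B|^2\Gamma(|B|)$ for some function $\Gamma$ and all Borel sets $B\subset\cD$ with $0<|B|<\infty$. If $\varrho$ is a probability measure on $\cD$ and the measure $E\mapsto\int G\Ind_E\,\D\varrho$ has a density $w$, then $w^*\le2\Gamma$ on $(0,|\cD|)$.
\end{lemma}

\begin{proof}
Let $0<t<w^*(v)$, and choose $B\subset\cD\cap\{w>t\}$ with $|B|=v$. For $s>0$ put $B_s=\{x\in B:G\Ind_B(x)\le s\}$. Let $F\subset B_s$ be compact and $\sigma=\inf\{r\ge0:X_r\in F\}$. Since $X_\sigma\in F$ when $\sigma<\infty$, the strong Markov property gives
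$$
G\Ind_F(x)=\ex^x\Big[e^{-\int_0^\sigma V(X_r)\D r}\,G\Ind_F(X_\sigma)\Ind_{\{\sigma<\tau_\cD\}}\Big]\le s,\qquad x\in\cD .
$$
Integrating against $\varrho$ we get $t|F|\le\int_Fw\le s$. By inner regularity, $|B_s|\le s/t$. Therefore
$$
v^2\Gamma(v)\ge\int_BG\Ind_B=\int_0^\infty(v-|B_s|)\,\D s\ge\int_0^{tv}\Big(v-\frac st\Big)\D s=\frac{tv^2}2 .
$$
Now let $t\uparrow w^*(v)$.
\end{proof}

The following estimate underlies all later results.

\begin{theorem}[\textbf{Rearrangement of the resolvent}]\label{Tres}
Let $\mu>0$.
\begin{itemize}
\item[(i)] If $\int_0^1\gamma_\mu<\infty$, then $U_\mu$ has a density.
\item[(ii)] If $U_\mu$ has a density, then for every $v>0$
$$
\tfrac12u^*_\mu(v)\le\gamma_\mu(v)\le9u_\mu^{**}(v)\qquad\text{and}\qquad k_\mu(v)\le4u^{**}_\mu(v).
$$
\end{itemize}
\end{theorem}

\begin{proof}
Take $\cD=\Rd$ and $V\equiv\mu$, so that $G=U_\mu$. By \eqref{bath}, Lemma~\ref{Llevel} applies with $\Gamma=\gamma_\mu$. If $\varrho_\varepsilon$ is the uniform distribution on the ball $\sB_\varepsilon(0)$, then $\varrho_\varepsilon*U_\mu$ has a density. Thus for every open set $O$, by weak convergence,
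$$
U_\mu(O)\le\liminf_{\varepsilon\to0}(\varrho_\varepsilon*U_\mu)(O)\le2\int_0^{|O|}\gamma_\mu .
$$
This proves (i). The choice $\varrho=\delta_0$ gives the first inequality in (ii).

For the other two, fix $v$ and put
$$
a=u_\mu^*(v),\qquad m=\int_0^vu_\mu^*=vu_\mu^{**}(v),\qquad\lambda=\frac1{4m},\qquad Z=\{|\mu+\psi|\le\lambda\}.
$$
Define $\theta\in[0,1]$ by $\theta m=m-av=\int(u_\mu-a)^+$, and let $\eta=(2-\theta)^2/16>0$. Since $1-\theta\le4\eta$,
\begin{equation}\label{aeta}
a\le4\eta m/v .
\end{equation}
We test \eqref{energy} with a truncated resolvent, $h=\lambda\min(u_{\mu+\lambda},a)$. Clearly $\norm h_1\le1$ and $\norm h_\infty\le\lambda a$. As $u_{\mu+\lambda}\le u_\mu$, we also have $\norm{\lambda u_{\mu+\lambda}-h}_1\le\lambda\theta m=\theta/4$. Consequently,
$$
|\widehat h|\ge\frac\lambda{|\lambda+\mu+\psi|}-\frac\theta4\ge\frac12-\frac\theta4=\sqrt\eta\qquad\text{on }Z.
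$$
By Plancherel's theorem and \eqref{aeta}, $\eta\,\fm(Z)\le\norm h_2^2\le\lambda a\le\eta/v$. Thus $\fm(Z)\le1/v$. Since $g_\mu<4m$ outside $Z$, we obtain $g_\mu^*(1/v)\le4m$, which is the bound on $k_\mu$.

Next, $u_\mu\le a+(u_\mu-a)^+$ implies
$$
U_\mu h\le a\norm h_1+\theta m\norm h_\infty\le a(1+\theta/4)\le5\eta m/v .
$$
So \eqref{energy} gives $\eta\int_Zr_\mu\,\D\fm\le\langle U_\mu h,h\rangle\le5\eta m/v$. Outside $Z$ we have $r_\mu<4m$. Hence $\int_Sr_\mu\,\D\fm\le5m/v+4m/v$ whenever $\fm(S)\le1/v$.
\end{proof}

\begin{remark}
The constant $\frac12$ is optimal. For $X_t=t$ in $\RR$ we have $u_\mu^*(0+)=1$ and $\gamma_\mu(0+)=\frac12$.
\end{remark}

\begin{corollary}\label{Cres}
For every $\mu>0$,
\begin{equation}\label{ugamma}
\frac1{9p}\norm{\gamma_\mu}_q\le\norm{u_\mu}_q\le2\norm{\gamma_\mu}_q ,
\end{equation}
and these norms are finite if and only if $\A p$ holds. If $p>1$, then also
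\begin{equation}\label{uk}
\frac1{4p}\norm{k_\mu}_q\le\norm{u_\mu}_q\le2\norm{\gamma_\mu}_q\le2q\norm{k_\mu}_q .
\end{equation}
\end{corollary}

\begin{proof}
If $\gamma_\mu\in L^q$, then $\gamma_\mu$ is integrable at $0$. So the inequalities follow from Theorem~\ref{Tres}, \eqref{hardy} and \eqref{gk}. For $p=1$ we have $\norm{\gamma_\mu}_\infty=\int r_\mu\,\D\fm$, and $r_\mu=(\mu+\re\psi)/|\mu+\psi|^2$ is comparable to $r_1$. For $p>1$ put $N_\mu(\lambda)=\fm(|\mu+\psi|<\lambda)$. The layer cake formula gives
\begin{equation}\label{layer}
\norm{k_\mu}_q^q=\int_0^\infty g^*_\mu(s)^qs^{q-2}\,\D s=p\int_\mu^\infty N_\mu(\lambda)^{q-1}\lambda^{-q-1}\,\D\lambda .
\end{equation}
We have $N_\mu(\lambda)\le N(\lambda)$ for all $\lambda$, and $N_\mu(\lambda)\ge N(\lambda/2)$ for $\lambda>2\mu$. As $q-1=1/(p-1)$, the last integral is finite exactly when $\A p$ holds.
\end{proof}

Since $U_\mu$ is a finite measure, it follows that $\A p$ implies $\A{\tilde p}$ for all $\tilde p>p$.

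\section{\textbf{Optimal Aleksandrov-Bakelman-Pucci estimates}}

\subsection{The elliptic and parabolic estimates}
We use the sub-solutions of \cite[Def.~3.1]{BL}, without requiring continuity. A source term can always be replaced by its positive part, so we take it to be non-negative.

\begin{definition}\label{Dsub}
Let $f\ge0$ be a Borel function on $\cD$. A bounded Borel function $\varphi$ on $\Rd$ is a \emph{weak sub-solution} of $H\varphi\le f$ in $\cD$ if for all $t>0$ and $x\in\cD$
\begin{equation}\label{sub}
\varphi(x)\le\ex^x\Big[e^{-\int_0^{t\wedge\tau_\cD}V(X_s)\D s}\varphi(X_{t\wedge\tau_\cD})\Big]+\int_0^tT_sf(x)\,\D s .
\end{equation}
\end{definition}

By It\^o's formula, every $\varphi\in\cC_c^\infty(\cD)$ is a weak sub-solution with $f=(H\varphi)^+$. When $\cD=\Rd$ we read $\sup_{\cD^c}\varphi^+$ as $0$. Define
$$
K_p=K_p(\cD,V)=\sup\{Gf(x):\ x\in\cD,\ f\ge0,\ \norm f_{p,\cD}\le1\}.
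$$
We first compare $K_p$ with the free resolvent, and then identify it with the best constant in \eqref{ABP}.

\begin{lemma}\label{Lren}
Let $X$ be a L\'evy process with respect to a given filtration, and let $\zeta$ be a stopping time with $\Prob^0(\zeta>0)=1$. For $\mu>0$ put $\omega(E)=\ex^0[\int_0^\zeta e^{-\mu t}\Ind_E(X_t)\D t]$. Then $U_\mu=\Pi*\omega$ for a measure $\Pi$ of total mass $1/(\mu\,\omega(\Rd))$.
\end{lemma}

\begin{proof}
The measure $\pi(E)=\ex^0[e^{-\mu\zeta}\Ind_E(X_\zeta)\Ind_{\{\zeta<\infty\}}]$ has mass $1-\mu\,\omega(\Rd)<1$. The strong Markov property gives $U_\mu=\omega+\pi*U_\mu$. Iterating, we obtain the claim with $\Pi=\sum_{n\ge0}\pi^{*n}$.
\end{proof}

\begin{lemma}\label{Lcomp}
Let $\mu>0$ and let $f\ge0$ be a Borel function on $\Rd$.
\begin{itemize}
\item[(i)] If $\Theta<\infty$, then $\sup_\cD Gf\le(1+(\mu+\kappa)\Theta)\sup_\Rd U_\mu f$. Hence
$$K_p\le(1+(\mu+\kappa)\Theta)\norm{u_\mu}_q.$$
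\item[(ii)] If $V\ge0$, then $\int f\,\D U_\mu\le\big(1+\frac1{\mu\Theta}\big)\sup_{z\in\Rd}\sup_\cD G[f(z+\cdot)]$. Hence
$$\norm{u_\mu}_q\le\Big(1+\frac1{\mu\Theta}\Big)K_p.$$
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the first identity in \eqref{resid} with $\beta=\mu+\kappa$, together with $G_\beta f\le U_\mu f$.

For (ii), fix $x\in\cD$. Adjoin to the initial $\sigma$-field an exponential variable $\mathbf e$ of mean one, independent of $X$, and under $\Prob^0$ let
$$
\zeta=\tau_{\cD-x}\wedge\inf\Big\{t:\int_0^tV(x+X_s)\,\D s\ge\mathbf e\Big\}.
$$
Then $\zeta>0$ almost surely, and $\omega(E)=G_\mu\Ind_{x+E}(x)$. Lemma~\ref{Lren} and $G_\mu\le G$ give
$$
\mu G_\mu1(x)\int f\,\D U_\mu\le\sup_{z\in\Rd}G[f(z+\cdot)](x).
$$
By \eqref{geom}, $\sup_\cD\mu G_\mu1\ge(1+\frac1{\mu\Theta})^{-1}$, also when $\Theta=\infty$. This proves the first assertion, and the second follows by duality.
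\end{proof}

\begin{proposition}\label{Pbest}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Theta<\infty$ and let $\varphi$ be a weak sub-solution of $H\varphi\le f$ in $\cD$. If $V\ge0$, or if $\varphi\le0$ in $\cD^c$, then $\varphi\le\sup_{\cD^c}\varphi^++Gf$ in $\cD$.
\item[(ii)] If $\sup\varphi\le K\norm{(H\varphi)^+}_{p,\cD}$ for all non-negative $\varphi\in\cC_c^\infty(\cD)$, then $K_p\le K$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) On $\{\tau_\cD<\infty\}$ we have $X_{\tau_\cD}\in\cD^c$. In both cases \eqref{sub} therefore gives
$$
\varphi(x)\le\sup_{\cD^c}\varphi^++(\sup_\Rd|\varphi|)\,T_t1(x)+Gf(x).
$$
Since $G1(x)<\infty$, we have $\liminf_{t\to\infty}T_t1(x)=0$.

(ii) Let $\cD'\Subset\cD$ be open, with semigroup $T'_t$. Let $S>0$, and let $f\ge0$ be bounded and zero outside $\cD'$. Put $w=\int_0^ST'_sf\,\D s$ and $W=V\Ind_{\cD'}$. Then $w$ is bounded and non-negative, vanishes outside $\cD'$, and satisfies $w\le T_t'w+\int_0^tT'_sf\,\D s$. Drop the indicators of survival in $\cD'$ and expand the exponentials. This gives, everywhere in $\Rd$ and for $t\le1$,
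\begin{equation}\label{expand}
w\le P_tw+\int_0^tP_s(f-WP_{t-s}w)\,\D s+Ct^2 .
\end{equation}
Let $\chi_\varepsilon$ be a standard mollifier, so that $w_\varepsilon=\chi_\varepsilon*w\in\cC^\infty_c(\cD)$ for small $\varepsilon$. Convolve \eqref{expand} with $\chi_\varepsilon$, divide by $t$, and let $t\to0$. As $P_t$ commutes with convolutions and is strongly continuous on $L^1$, we obtain
$$
Hw_\varepsilon\le\chi_\varepsilon*(f-Vw)+Vw_\varepsilon .
$$
The right hand side tends to $f$ in $L^p$, and $w_\varepsilon\to w$ almost everywhere. The hypothesis thus yields
\begin{equation}\label{ess}
\esssup w\le K\norm f_p .
\end{equation}

To remove the exceptional set, we show that the resolvent is absolutely continuous. Take $\cD'=\sB_{2R}(x_0)\Subset\cD$, $S=1$ and $0\le f\in\cC_c(\cD')$. Let $\omega$ be as in Lemma~\ref{Lren}, with $\zeta=1\wedge\tau_{\sB_R(0)}$ and $\mu=1+\sup|W|$. For $x\in\sB_R(x_0)$ we have $w(x)\ge\int f(x+y)\omega(\D y)$, and this integral is continuous in $x$. By \eqref{ess}, $\int f(x_0+y)\omega(\D y)\le K\norm f_p$. Since $\omega$ is carried by $\sB_R(0)$, it is absolutely continuous. By Lemma~\ref{Lren}, so is every $U_\lambda$.

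We return to general $\cD',S,f$. By \eqref{expand} and the boundedness of $w$, we have $w\le P_tw+C't$ for all $t>0$. Hence, everywhere,
$$
w\le\lambda U_\lambda w+C'/\lambda\le\esssup w+C'/\lambda .
$$
Letting $\lambda\to\infty$ gives $\sup w\le K\norm f_p$.

Finally, let $\cD_n\Subset\cD$ be open sets increasing to $\cD$, and $\tau=\lim\tau_{\cD_n}$. By quasi-left continuity, $X_\tau=\lim X_{\tau_{\cD_n}}\in\bigcap_n\cD_n^c$ almost surely on $\{\tau<\infty\}$, so $\tau=\tau_\cD$. For any Borel $f\ge0$, apply the above with $\cD_n$, $S=n$ and $(f\wedge n)\Ind_{\cD_n}$. Monotone convergence gives $Gf\le K\norm f_{p,\cD}$.
\end{proof}

We can now prove the main result.

\begin{theorem}[\textbf{Optimal elliptic ABP estimate}]\label{Tell}
Let $\psi$ be any L\'evy symbol, $V\ge0$, $\Theta<\infty$ and $1\le p<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] \eqref{ABP} holds with a finite constant for all weak sub-solutions of $H\varphi\le f$ in $\cD$;
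\item[(b)] \eqref{ABP} holds with a finite constant for all non-negative $\varphi\in\cC_c^\infty(\cD)$ and $f=(H\varphi)^+$;
\item[(c)] $\psi$ satisfies $\A p$.
\end{itemize}
The best constant in both (a) and (b) is $K_p$, and with $\mu=1/\Theta$ we have
\begin{equation}\label{two}
\frac1{18p}\norm{\gamma_\mu}_q\le K_p\le4\norm{\gamma_\mu}_q .
\end{equation}
Moreover, if $\int_0^1\gamma_\mu<\infty$, every weak sub-solution satisfies
\begin{equation}\label{rearr}
\sup_\cD\varphi^+\le\sup_{\cD^c}\varphi^++4\int_0^{|\cD|}f^*(v)\gamma_\mu(v)\,\D v .
\end{equation}
If $\psi$ is real, the same statements hold with $\mu=\lambda^*$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Pbest}, both best constants equal $K_p$. For $\mu=1/\Theta$, Lemma~\ref{Lcomp} gives
$$
\tfrac12\norm{u_\mu}_q\le K_p\le2\norm{u_\mu}_q .
$$
Corollary~\ref{Cres} now yields \eqref{two} and the equivalence with (c). If $\int_0^1\gamma_\mu<\infty$, then Theorem~\ref{Tres} and \eqref{hardy} give $U_\mu f\le2\int f^*\gamma_\mu$. Together with Lemma~\ref{Lcomp}(i) and Proposition~\ref{Pbest}(i), this proves \eqref{rearr}.

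Now let $\psi$ be real and $\mu=\lambda^*$. By \eqref{schur}, $1+\frac1{\mu\Theta}\le2$, so the lower bound in \eqref{two} follows as before. Since $1/s\le2/(s+\mu)$ for $s\ge\mu$, the spectral theorem and \eqref{bath} give
$$
\langle G\Ind_B,\Ind_B\rangle\le2\langle G_\mu\Ind_B,\Ind_B\rangle\le2\langle U_\mu\Ind_B,\Ind_B\rangle\le2|B|^2\gamma_\mu(|B|).
$$
Suppose that $\int_0^1\gamma_\mu<\infty$, as otherwise there is nothing left to prove. Then $U_\mu$ is absolutely continuous, and hence $E\mapsto G\Ind_E(x)$ has a density $w_x$ for each $x\in\cD$. Lemma~\ref{Llevel} with $\varrho=\delta_x$ gives $w_x^*\le4\gamma_\mu$. This implies \eqref{rearr} and the upper bound in \eqref{two}.
\end{proof}

\begin{remark}
Theorem~\ref{Tdom} below shows that $\Theta<\infty$ for every bounded $\cD$, unless $\psi\equiv0$. If $V\ge0$ and $\Theta=\infty$, then Lemma~\ref{Lcomp}(ii) and $Gf\le\sup_\mu U_\mu f$ give $K_p=\sup_{\mu>0}\norm{u_\mu}_q$. Thus \eqref{ugamma} determines the norm of the Green operator in this case too.
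\end{remark}

At a critical exponent the natural norm is the Lorentz norm $\norm f_{L^{p,1}}=\int_0^\infty f^*(v)v^{1/p-1}\D v$.

\begin{corollary}[\textbf{Lorentz endpoint}]\label{Clor}
Let $V\ge0$, $\Theta<\infty$ and $1<p<\infty$. Then \eqref{ABP} holds for all weak sub-solutions, with $\norm f_{L^{p,1}}$ in place of $\norm f_{p,\cD}$ and some finite $K$, if and only if $N(\lambda)=O(\lambda^p)$ as $\lambda\to\infty$.
\end{corollary}

\begin{proof}
Let $\mu=1/\Theta$. The condition on $N$ is equivalent to $g_\mu^*(s)\le Cs^{-1/p}$ for all $s>0$. If it holds, \eqref{gk} gives $\gamma_\mu(v)\le Cqv^{1/p-1}$, and we apply \eqref{rearr}. Conversely, $G\Ind_E$ is a weak sub-solution with source term $\Ind_{E\cap\cD}$, so the estimate gives $G\Ind_E\le C|E|^{1/p}$ for all Borel sets $E$. By Lemma~\ref{Lcomp}(ii), $U_\mu(E)\le2C|E|^{1/p}$. Theorem~\ref{Tres}(ii) then gives $g_\mu^*(1/v)\le4vu_\mu^{**}(v)\le8Cv^{1/p}$.
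\end{proof}

The next result shows that each side of \eqref{two} is attained up to an absolute factor for arbitrarily large $p$. It also shows that no dimension-free expression in the distribution function of $\psi$ can locate $K_p$ with a gap of smaller order.

\begin{proposition}\label{Psharp}
There is an absolute constant $c>0$ with the following property. For every integer $p\ge4$ there are two real symbols, one on $\RR^{2p-2}$ and one on $\RR$, with the same functions $N$ and $\gamma_\mu$, whose constants $K_p$ for the whole space and $V\equiv1$ differ by a factor of at least $cp$.
\end{proposition}

\begin{proof}
Here $\Theta=\lambda^*=1$ and $K_p=\norm{u_1}_q$. Put $n=p-1$ and $\alpha=1/n$, so that $q=1+\alpha$. Consider $a|\xi|^2$ on $\RR^{2n}$, where $(4\pi a)^nn!=1$, and $|\xi/\pi|^\alpha$ on $\RR$. Both have $N(\lambda)=\lambda^n$, and hence the same $\gamma_\mu$. Below, $c$ and $C$ are absolute constants.

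For the first symbol, write $s=|x|^2/(4a)$. The substitution $t=s/y$ and Jensen's inequality give
$$
u_1(x)=n!\int_0^\infty t^{-n}e^{-t-s/t}\,\D t=n!\,s^{1-n}\int_0^\infty e^{-s/y}y^{n-2}e^{-y}\,\D y\ge n!\,(n-2)!\,s^{1-n}e^{-\frac s{n-2}} .
$$
The ball of radius $|x|$ has volume $v=s^n/(n!)^2$. If $v\le n^{-n}$, then $(n/e)^2v^\alpha\le s\le n$, and so
$$
u_1^*(v)\ge\frac{e^{-3}s}{n(n-1)v}\ge e^{-5}v^{\alpha-1}.
$$
Since $\int_0^{n^{-n}}v^{\alpha^2-1}\D v=n^{2-1/n}$, we get $\norm{u_1}_q\ge cn^2$.

For the second symbol, $u_1$ is at most the Riesz kernel:
$$
u_1(x)\le\frac{\pi^\alpha|x|^{\alpha-1}}{2\Gamma(\alpha)\cos(\pi\alpha/2)}\le C\alpha|x|^{\alpha-1}.
$$
Hence $\int_{|x|<1}u_1^q\le C\alpha^{q-2}\le Cn$ and $\int_{|x|\ge1}u_1^q\le C\int u_1=C$. Thus $\norm{u_1}_q\le Cn$.
\end{proof}

Since Theorem~\ref{Tell} allows degenerate and non-symmetric operators, it contains the parabolic problem. Let $Q=(0,T)\times\cD$ with $T<\infty$, and let $V\ge0$ be a locally bounded Borel function on $\RR^{1+d}$. The process $Y_s=(t+s,X_s)$ is a L\'evy process with symbol $\widetilde\psi(\xi_0,\xi)=\psi(\xi)-i\xi_0$. It leaves $Q$ at time $(T-t)\wedge\tau_\cD$, through
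$$
Q^{\rm ext}=((0,T]\times\cD^c)\cup(\{T\}\times\cD).
$$
As in \cite{BL}, we call a bounded Borel function a \emph{parabolic weak sub-solution} of $-\partial_t\varphi+H\varphi\le f$ if it satisfies \eqref{sub} for $Y$ and $Q$, with $Y$ run until this exit time. Put $N_0(\lambda)=\fm(\re\psi\le\lambda)$.

\begin{theorem}[\textbf{Optimal parabolic ABP estimate}]\label{Tpar}
The estimate
$$
\sup_Q\varphi^+\le\sup_{Q^{\rm ext}}\varphi^++K\norm f_{p,Q}
$$
holds with a finite constant for all parabolic weak sub-solutions if and only if
\begin{equation}\label{Pp}
p>1\qquad\text{and}\qquad\int_1^\infty N_0(\lambda)^{\frac1{p-1}}\frac{\D\lambda}{\lambda^2}<\infty .
\end{equation}
The best constant satisfies \eqref{two}, with $\gamma_\mu$ and $\Theta\le T$ computed for $\widetilde\psi$, $Q$ and $V$.
\end{theorem}

\begin{proof}
By definition $\varphi\le\sup_{Q^{\rm ext}}\varphi^++Gf$, where $G$ is the Green operator of $Y$ in $Q$. Functions in $\cC_c^\infty(Q)$ are parabolic weak sub-solutions. So the best constant is $K_p(Q,V)$, and Theorem~\ref{Tell} applies. It remains to identify $\A p$ for $\widetilde\psi$. For each $\xi$ we have $\int\re(1+\widetilde\psi)^{-1}\D\xi_0=\pi$, so $\A1$ fails. Integrating first in $\xi_0$, we also find
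$$
\widetilde N(\lambda)=\frac1\pi\int\sqrt{(\lambda^2-(\re\psi)^2)^+}\,\D\fm,\qquad\text{whence}\qquad
\frac\lambda{2\pi}N_0(\lambda/2)\le\widetilde N(\lambda)\le\frac\lambda\pi N_0(\lambda).
$$
Thus for $p>1$ condition $\A p$ for $\widetilde\psi$ is \eqref{Pp}.
\end{proof}

\subsection{Dependence on the domain}
We now replace $\Theta$ by the volume of $\cD$, or by the quantity
$$
\mu_\cD=\sup\{|\psi(\xi)|:\ |\xi\cdot(x-y)|\le1\text{ for all }x,y\in\cD\},
$$
which takes account of the width of $\cD$ in each direction. The bounds on $\Theta$ in (ii) and (iii) below are an affine invariant version of Pruitt's exit time estimates \cite{Pr}.

\begin{theorem}[\textbf{Volume and width bounds}]\label{Tdom}
Let $V\ge0$.
\begin{itemize}
\item[(i)] If $|\cD|<\infty$ and $\A p$ holds, then $4\mu\int_0^{|\cD|}\gamma_\mu\le1$ for all small $\mu>0$. For every $\mu$ satisfying this inequality, $\Theta\le1/\mu$ and $K_p\le4\norm{\gamma_\mu}_q$.
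\item[(ii)] If $\mu_\cD>0$, then $\Theta\le132/\mu_\cD$ and $K_p\le266\norm{\gamma_{\mu_\cD}}_q$.
\item[(iii)] If $\mu_\cD>0$, $\cD$ is bounded and convex, and $V=0$, then $\Theta\ge c/\mu_\cD$ and $K_p\ge cp^{-1}\norm{\gamma_{\mu_\cD}}_q$, with $c=c(d)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
In each part, the bound on $K_p$ follows from the bound on $\Theta$ by Lemma~\ref{Lcomp} and \eqref{ugamma}.

(i) To prove the first assertion we may assume $p>1$. Then $N$ is finite. The set $\{\psi=0\}$ is a closed subgroup of $\Rd$ of finite measure, hence a null set, and so $N(0+)=0$. By \eqref{layer} and dominated convergence,
$$
\mu^q\norm{k_\mu}_q^q\le p\int_1^\infty N(\mu s)^{q-1}s^{-q-1}\,\D s\to0\qquad\text{as }\mu\to0 .
$$
H\"older's inequality and \eqref{uk} give $\mu\int_0^{|\cD|}\gamma_\mu\to0$. If $4\mu\int_0^{|\cD|}\gamma_\mu\le1$, then $\mu G_\mu1\le\mu U_\mu\Ind_\cD\le\frac12$ by Theorem~\ref{Tres}, and \eqref{geom} gives $\mu\Theta\le1$.

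(ii) Take $\xi$ as in the definition of $\mu_\cD$ with $\psi(\xi)\neq0$, and let $\mu=|\psi(\xi)|/12$. By subadditivity, for each $s\in[0,1]$ one of $|\psi(s\xi)|$ and $|\psi((1-s)\xi)|$ is at least $3\mu$. So $\mu r_\mu(s\xi)\le\frac13$ on a subset of $[0,1]$ of measure at least $\frac12$. Therefore
$$
\int\Big(1-\frac{\sin(\xi\cdot y)}{\xi\cdot y}\Big)\mu U_\mu(\D y)=\int_0^1(1-\mu r_\mu(s\xi))\,\D s\ge\frac13 .
$$
The integrand on the left is at most $2$, and for $x\in\cD$ it is at most $\frac16$ on $\cD-x$. Hence $\mu U_\mu(\cD-x)\le\frac{11}{12}$, and \eqref{geom} gives $\Theta\le11/\mu=132/|\psi(\xi)|$.

(iii) Neither $\Theta$ nor $\mu_\cD$ changes when the same invertible affine map is applied to $\cD$ and $X$. By John's ellipsoid theorem we may thus assume $\sB_1(0)\subset\cD\subset\sB_d(0)$. Then $|\psi(\xi)|\le\mu_\cD$ for $|\xi|\le1/(2d)$, and by subadditivity $|\psi(\xi)|\le(1+2d|\xi|)^2\mu_\cD$ for all $\xi$. Fix $\chi\in\cC_c^\infty(\sB_1(0))$ with $\chi(0)=1$. Then $|H_0\chi|\le\int|\psi\widehat\chi|\,\D\fm\le C(d)\mu_\cD$. Proposition~\ref{Pbest}(i) gives $1\le C(d)\mu_\cD\Theta$.
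\end{proof}

\begin{remark}[\textbf{Viscosity sub-solutions}]
Let $\cD$ be bounded, $V\ge0$, $0\le f\in\cC(\cD)$, and let $\A p$ hold with $\mu$ as in Theorem~\ref{Tdom}(i). Let $\varphi$ be bounded and upper semi-continuous on $\Rd$. Suppose that $H_0w(x)+V(x)\varphi(x)\le f(x)$ whenever $w\in\cC_b^2(\Rd)$ and $\varphi-w$ has a global maximum at $x\in\cD$. Then \eqref{ABP} holds with $K=4\norm{\gamma_\mu}_q$.

To see this, put $M=\sup_{\cD^c}\varphi^+$ and assume $m=\sup\varphi-M>0$. For $\varepsilon>0$ the set $F=\{\varphi\ge M+\varepsilon\}$ is a compact subset of $\cD$. Choose $h\in\cC_c^\infty(\cD)$ with $0\le h\le f+\mu m+\varepsilon$ in $\cD$ and $h>f+\mu m$ on $F$, and let $w=U_\mu h$. If $\sup(\varphi-w)>M+\varepsilon$, the supremum is attained at some $x\in F$, and $w(x)<m$. Then $f(x)\ge H_0w(x)=h(x)-\mu w(x)>f(x)$, which is impossible. Using $\mu U_\mu\Ind_\cD\le\frac12$, we conclude that
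$$
m\le\varepsilon+\sup w\le\varepsilon+2\norm{\gamma_\mu}_q\norm f_{p,\cD}+\frac m2+\frac\varepsilon{2\mu},
$$
and we let $\varepsilon\to0$.
\end{remark}

\section{\textbf{The refined estimate for sign-changing potentials}}

When $V$ changes sign and $\lambda^*>0$, the estimate in \cite[Th.~4.7]{BL} needs $f\in L^{\varrho p/(\varrho-1)}$, where $p>d/(2\underline\mu)$ and the range of $\varrho>1$ is restricted by $V$. We show that the potential has no effect on the admissible exponents.

\begin{theorem}[\textbf{Optimal refined ABP estimate}]\label{Tref}
Let $|\cD|<\infty$ and $V\ge-\kappa$. The estimate
$$
\sup_\cD\varphi^+\le K\norm f_{p,\cD}
$$
holds with a finite constant for all weak sub-solutions of $H\varphi\le f$ with $\varphi\le0$ in $\cD^c$ if and only if $\A p$ holds and $\Theta<\infty$. In that case, for every $\mu>0$ one may take
$$
K=2\big(1+(\mu+\kappa)\Theta\big)\norm{\gamma_\mu}_q .
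$$
If $\psi$ is real, the estimate holds if and only if $\A p$ holds and $\lambda^*>0$.
\end{theorem}

\begin{proof}
Sufficiency and the value of $K$ follow from Proposition~\ref{Pbest}(i), Lemma~\ref{Lcomp}(i) and Corollary~\ref{Cres}. Conversely, the estimate implies $K_p(\cD,V)<\infty$ by Proposition~\ref{Pbest}(ii). Hence $\Theta\le K_p|\cD|^{1/p}<\infty$. Also $K_p(\cD,V+\kappa)\le K_p(\cD,V)$, so Lemma~\ref{Lcomp}(ii) and Corollary~\ref{Cres} give $\A p$.

Let $\psi$ be real. In view of \eqref{schur}, it remains to show that $\A p$ and $\lambda^*>0$ imply $\Theta<\infty$. We may assume $p>1$. Since $N$ is monotone, $\A p$ gives $N(\lambda)=O(\lambda^p)$. So for an integer $n>p/2$ we have $g_1^n\in L^2$, that is, $u_1^{*n}\in L^2$. Moreover, $G1\in L^2(\cD)$ because $\lambda^*>0$ and $|\cD|<\infty$. With $\beta=\kappa+1$ we have $G_\beta\le U_1$, and \eqref{resid} yields, at every point of $\cD$,
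$$
G1=\sum_{j=0}^{n-1}\beta^jG_\beta^{j+1}1+\beta^nG_\beta^nG1\le\sum_{j=0}^{n-1}\beta^j+\beta^n\norm{u_1^{*n}}_2\norm{G1}_2 .
$$
Thus $\Theta<\infty$.
\end{proof}

\section{\textbf{Bernstein functions of the Laplacian}}

We finish with the operators of \cite{BL}. Let $\Psi\not\equiv0$ be any Bernstein function with $\Psi(0+)=0$, and $H_0=\Psi(-\Delta)$. Then $X_t=B_{S_t}$, where $B$ is Brownian motion with generator $\Delta$ and $S$ is an independent subordinator with $\ex[e^{-uS_t}]=e^{-t\Psi(u)}$. For $1<p<\infty$ and $a>0$ put
$$
J_p(a)=\bigg(\int_0^a\frac{\D v}{\big(v\,\Psi(v^{-2/d})\big)^{q}}\bigg)^{1/q}.
$$

\begin{theorem}[\textbf{ABP estimates without scaling}]\label{Tbern}
Let $|\cD|<\infty$, $V\ge0$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] The estimate \eqref{ABP} holds if and only if $J_p(1)<\infty$. It holds with $p=1$ if and only if $\int_1^\infty u^{d/2-1}\Psi(u)^{-1}\D u<\infty$.
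\item[(ii)] We have $K_p\le C(p)J_p(|\cD|)$. If $\cD$ is a ball and $V=0$, then $K_p\ge c(p,d)J_p(|\cD|)$. The constants do not depend on $\Psi$.
\item[(iii)] The parabolic estimate holds if and only if $\int_1^\infty u^{\frac d{2(p-1)}-1}\Psi(u)^{-1}\D u<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $R=|\cD|^{1/d}$ and $\mu=\Psi(R^{-2})$. Conditioning on $S_t$ and applying Markov's inequality to $e^{-S_t/R^2}$, we get
$$
\Prob^x(X_t\in\cD)\le\Prob(S_t\le R^2)+(4\pi R^2)^{-d/2}|\cD|\le e^{1-\mu t}+(4\pi)^{-1/2}.
$$
This is less than $\frac12$ at $t=3/\mu$. By the Markov property, $\Theta\le6/\mu$, so Theorem~\ref{Tell} applies. Since $\Psi$ is increasing,
\begin{equation}\label{kbern}
k_\mu(v)=\frac1{v\,(\mu+\Psi(c_dv^{-2/d}))},\qquad c_d=4\pi^2|\sB_1(0)|^{-2/d}\ge1 .
\end{equation}
Concavity gives $\Psi(u)\le\Psi(cu)\le c\Psi(u)$ for $c\ge1$. Therefore
$$
\frac{J_p(|\cD|)}{1+c_d}\le\norm{k_\mu}_{L^q(0,|\cD|)}\le J_p(|\cD|).
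$$
Furthermore, \eqref{kbern} gives $\int_{|\cD|}^\infty k_\mu^q\le(p-1)|\cD|^{1-q}\mu^{-q}$, while restricting the integral in $J_p$ to $(|\cD|/2,|\cD|)$ gives $J_p(|\cD|)^q\ge\frac124^{-q}|\cD|^{1-q}\mu^{-q}$. Thus $\norm{k_\mu}_q\le C(p)J_p(|\cD|)$. By Corollary~\ref{Cres}, this proves (i) for $p>1$. The case $p=1$ is $\A1$ in polar coordinates.

By Lemma~\ref{Lcomp}(i) and \eqref{uk}, $K_p\le14q\norm{k_\mu}_q$, which is the upper bound in (ii). For a ball, $\mu_\cD=\Psi((\diam\cD)^{-2})\le C(d)\mu$. So for $V=0$, Theorem~\ref{Tdom}(iii) gives $\mu\Theta\ge c(d)$. The lower bound now follows from Lemma~\ref{Lcomp}(ii) and \eqref{uk}.

For (iii), let $\theta=\frac d{2(p-1)}$. Then $N_0(\lambda)^{1/(p-1)}=c\int_0^\infty u^{\theta-1}\Ind_{\{\Psi(u)\le\lambda\}}\D u$ with $c=c(p,d)$. By Tonelli's theorem, the integral in \eqref{Pp} equals $c\int_0^\infty u^{\theta-1}(1\vee\Psi(u))^{-1}\D u$.
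\end{proof}

\begin{example}
\leavevmode
\begin{itemize}
\item[(i)] Under \eqref{WLSC} we have $\Psi(u)\ge cu^{\underline\mu}$ for large $u$. Theorem~\ref{Tbern} thus contains the ranges $p>d/(2\underline\mu)$ and $p>1+d/(2\underline\mu)$ of \cite{BL}, now for irregular and unbounded sets as well. If $d>2\underline\mu$, Corollary~\ref{Clor} adds the endpoint space $L^{d/(2\underline\mu),1}$.
\item[(ii)] Suppose that $\Psi(u)\asymp u^{\alpha/2}(\log u)^{\beta/2}$ at infinity, with $0<\alpha<d$. Then \eqref{ABP} holds at the critical exponent $p=d/\alpha$ exactly when $\beta>2(1-\alpha/d)$.
\item[(iii)] Let $0<\delta<1$, $a_j=e^{j^2}$ and $\Psi(u)=\sum_{j\ge1}a_j^\delta\,u/(u+a_j)$. On $[a_j,a_{j+1}]$ we have $\Psi(u)\asymp a_j^\delta+ua_{j+1}^{\delta-1}$. In particular, $\Psi\asymp a_j^\delta$ on $[a_j,e^{(2j+1)(1-\delta)}a_j]$, so \eqref{WLSC} fails for every $\underline\mu>0$. On the other hand, $u^{\delta-o(1)}\le\Psi(u)\le Cu^\delta$ at infinity. Hence for $p>1$ the estimate \eqref{ABP} holds exactly when $p>d/(2\delta)$.
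\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} R. Ba\~nuelos and P. J. M\'endez-Hern\'andez. Symmetrization of L\'evy processes and applications. \emph{J. Funct. Anal.} 258:4026--4051, 2010.

\bibitem{BS} C. Bennett and R. Sharpley. \emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan. The principal eigenvalue and maximum principle for second-order elliptic operators in general domains. \emph{Comm. Pure Appl. Math.} 47:47--92, 1994.

\bibitem{BF} C. Berg and G. Forst. \emph{Potential Theory on Locally Compact Abelian Groups}. Springer, 1975.

\bibitem{BL} A. Biswas and J. L\H{o}rinczi. Maximum principles and Aleksandrov-Bakelman-Pucci type estimates for non-local Schr\"odinger equations with exterior conditions. arXiv:1711.09267.

\bibitem{BL2} A. Biswas and J. L\H{o}rinczi. Hopf's lemma for viscosity solutions to a class of non-local equations with applications. arXiv:1902.07452.

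\bibitem{Br} J. Bretagnolle. R\'esultats de Kesten sur les processus \`a accroissements ind\'ependants. In \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, 21--36. Springer, 1971.

\bibitem{C95} X. Cabr\'e. On the Alexandroff-Bakel'man-Pucci estimate and the reversed H\"older inequality for solutions of elliptic and parabolic equations. \emph{Comm. Pure Appl. Math.} 48:539--570, 1995.

\bibitem{CS} L. Caffarelli and L. Silvestre. Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.} 62:597--638, 2009.

\bibitem{FPV} V. Ferone, G. Piscitelli and B. Volzone. Symmetrization results for general nonlocal linear elliptic and parabolic problems. arXiv:2311.00632.

\bibitem{FS} P. J. Fitzsimmons and T. S. Salisbury. Capacity and energy for multiparameter Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25:325--350, 1989.

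\bibitem{F} M. Foondun. On the Aleksandrov-Bakelman-Pucci estimate for non-local operators. arXiv:2612.49074.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. de Gruyter, 2011.

\bibitem{GS} N. Guillen and R. W. Schwab. Aleksandrov-Bakelman-Pucci type estimates for integro-differential equations. \emph{Arch. Ration. Mech. Anal.} 206:111--157, 2012.

\bibitem{Ha} J. Hawkes. Potential theory of L\'evy processes. \emph{Proc. London Math. Soc.} 38:335--352, 1979.

\bibitem{JX} Y. Jiang and L. Xu. A counterexample to integral Aleksandrov-Bakelman-Pucci estimates for a nonlocal operator. arXiv:2610.16162.

\bibitem{Ke} H. Kesten. Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.} 93, 1969.

\bibitem{Ki1} S. Kitano. ABP maximum principles for fully nonlinear integro-differential equations with unbounded inhomogeneous terms. arXiv:2207.06724.

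\bibitem{Ki2} S. Kitano. $W^{\sigma,p}$ a priori estimates for fully nonlinear integro-differential equations. arXiv:2207.06728.

\bibitem{KS} V. Knopova and R. L. Schilling. A note on the existence of transition probability densities for L\'evy processes. arXiv:1003.1419.

\bibitem{Kr} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LY} P. Li and S.-T. Yau. On the Schr\"odinger equation and the eigenvalue problem. \emph{Comm. Math. Phys.} 88:309--318, 1983.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger. Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa} 17:43--77, 1963.

\bibitem{Pr} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9:948--956, 1981.

\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

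\end{thebibliography}

\end{document}
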